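\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tor}{Tor}
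\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Luna's fundamental lemma for reductive groups]{Luna's fundamental lemma for reductive groups in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Luna's fundamental lemma, in the form given by Abramovich--Temkin for diagonalizable groups and by Rydh for linearly reductive groups, to geometrically reductive groups $G$ in any characteristic. A noetherian $G$-scheme $X$ with a quotient has finitely many orbits and an integer $N$ with the following property: whether a flat equivariant morphism $f\colon X'\to X$ is the base change of $f\sslash G$ is decided by its behavior to order $N$ over these orbits. We also prove that flatness, regularity, smoothness and the lci property descend to $f\sslash G$. For non-flat morphisms we give a formal criterion and show that no test of bounded order exists.
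\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Luna's Fundamental Lemma}
Let a reductive group $G$ act on schemes $X$ and $X'$, with quotients $Y=X\sslash G$ and $Y'=X'\sslash G$. An equivariant morphism $f$ gives a commutative square
$$\xymatrix{X'\ar[r]^f\ar[d]_{\pi'} & X\ar[d]^{\pi}\\ Y'\ar[r]_{f\sslash G} & Y.}$$
One calls $f$ \emph{strongly equivariant} when this square is cartesian. If in addition $f\sslash G$ has a property $\bfP$, one says that $f$ \emph{strongly satisfies} $\bfP$. The problem is to recognize these conditions from $f$ itself.

Luna \cite{Luna} solved it for \'etale morphisms in characteristic zero. Abramovich and Temkin \cite{AT} solved it for all morphisms when $G$ is diagonalizable, and Rydh \cite{Rydh} when $G$ is linearly reductive. Their answer involves only the special orbits and the action of the stabilizers on the fibers of $f$ and of its cotangent complex. For groups such as $\ZZ/p\ZZ$ or $\SL_2$ in characteristic $p$ this answer is wrong, even when $f$ is smooth. The purpose of this paper is to find what replaces it.

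\subsection{The setting}\label{sec:setting}
We make two standing assumptions. Neither restricts the characteristic or the singularities.
\begin{enumerate}
\item The base is a noetherian ring $\Lambda$, and $G$ is a flat closed subgroup scheme of some $\GL_{d,\Lambda}$ such that $\GL_{d,\Lambda}/G$ is affine. The last condition means that $G$ is geometrically reductive \cite[Section~9]{Alper-adequate}. Examples are diagonalizable groups, finite flat group schemes, split reductive group schemes, and reductive groups over a field.
\item Actions are \emph{admissible}. This means that there is an invariant affine morphism of finite type $\pi\colon X\to Y$ to a locally noetherian scheme with $\cO_Y=(\pi_*\cO_X)^G$. We write $Y=X\sslash G$.
\end{enumerate}
A relatively affine action in the sense of \cite{AT} is admissible if $X$ is of finite type over $\Lambda$. For diagonalizable $G$ it is admissible whenever $X$ is locally noetherian \cite[\S5.2]{AT}.

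For $y\in Y$, the fiber $\pi^{-1}(y)$ has a smallest nonempty closed $G$-stable subscheme $O_y$, the \emph{special orbit}. Let $O_y^{(n)}$ be its $n$-th infinitesimal neighborhood in $X\times_Y\Spec\cO_{Y,y}$. We say that an equivariant morphism $f\colon X'\to X$ is \emph{$n$-inert over $y$} if
\begin{itemize}
\item[(a)] $f$ maps every special orbit of $X'$ lying over $y$ into $O_y$, and
\item[(b)] the base change $X'\times_XO_y^{(n)}\to O_y^{(n)}$ is strongly equivariant.
\end{itemize}
The quotient of $O_y^{(n)}$ is an artinian local scheme, so (b) is an infinitesimal condition along one orbit. For $n=0$ it says that the stabilizer of a point $x\in O_y$ acts trivially on $f^{-1}(x)$. This is the fiberwise inertness of \cite{AT}.

\subsection{The main result}

\begin{theorem}[Proved in Section \ref{sec:proof}]\label{th:main}
Let $G$ act admissibly on a noetherian scheme $X$. There exist a finite subset $\Sigma\subset X\sslash G$ and an integer $N\ge0$ such that the following holds for every scheme $X'$ with an admissible action and every equivariant morphism $f\colon X'\to X$.

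(i) If $f$ is flat, then it is strongly equivariant if and only if it is $N$-inert over the points of $\Sigma$.

(ii) Let $\bfP$ be any of the properties flat, syntomic, regular, smooth, \'etale, open embedding. The following are equivalent: (1) $f$ satisfies $\bfP$ and is $N$-inert over the points of $\Sigma$; (2) $f$ satisfies $\bfP$ and is strongly equivariant; (3) $f$ strongly satisfies $\bfP$.

(iii) If $f$ is strongly equivariant, then $f$ is lci if and only if $f\sslash G$ is lci and $\Tor$-independent of $X\to X\sslash G$.

(iv) In general, $f$ is strongly equivariant if and only if it maps special orbits into special orbits and is formally strongly equivariant (\S\ref{sec:formal}) along each of them.
\end{theorem}

No finite type assumption is made on $f$. The term lci is used in Avramov's sense \cite{Avramov}, and syntomic means flat and lci. The main content is the uniformity in (i): the test $(\Sigma,N)$ is finite and is chosen before $X'$ and $f$.

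One might hope to bound $N$ in terms of $G$, or to extend (i) to all morphisms by adding a condition on the cotangent complex as in \cite{AT}. Both are impossible. Below, \emph{inert} means that $f$ preserves special orbits and the scheme-theoretic inertia group.

\begin{theorem}[See Proposition \ref{prop:zero} and Examples \ref{ex:group}, \ref{ex:lci}]\label{th:sharp}
(i) If the special orbits of $X$ have linearly reductive stabilizers, one can take $N=0$.

(ii) If $\Lambda$ is a field and $G$ is not linearly reductive, no $N$ works for all $X$, even if only smooth morphisms are considered.

(iii) In every characteristic $p>0$ there is a linear action of $(\ZZ/p\ZZ)^2$ on $X=\bbA^3$ with the following property. For every $n$ there is an inert lci morphism $f\colon X'\to X$ which is $n$-inert over all points, for which the stabilizers act trivially on all $H_i(\LL_{X'/X}\otimes^{\rm L}k(x'))$, and which is not strongly equivariant.
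\end{theorem}

Example \ref{ex:nonnoeth} shows that the finiteness assumption on $X'$ cannot be dropped either.

\subsection{Comparison with the literature}
For \'etale $f$ order zero always suffices. This is due to Luna \cite{Luna} and Bardsley--Richardson \cite{BR} for varieties, and to Alper, Hall and Rydh \cite[Theorem~3.14]{AHR} for stacks with adequate moduli spaces.

Abramovich and Temkin asked in \cite[\S1.5]{AT} for extensions of their theorem to linearly reductive and to reductive stabilizers. Rydh \cite[Theorem~A]{Rydh} settled the first case, for all stacks with good moduli spaces, and observed that the same statement fails in the second. Theorem~\ref{th:main} treats the second case. Together with Theorem~\ref{th:sharp}(i) it contains parts (ii) and (iii) of \cite[Theorem~1.3.1]{AT} and the flat case of its part (i). For non-flat morphisms and linearly reductive groups, the criterion of \cite{AT,Rydh} is more explicit than our (iv), and we do not reprove it. Theorem~\ref{th:sharp}(iii) shows that it has no analogue of bounded order.

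The closest result we know for wild actions and non-\'etale morphisms is due to Romagny, Rydh and Zalamansky \cite{RRZ}. They descend flat inertia preserving morphisms when the inertia is finite, $\pi$ is flat, and an invariant called the complexity is at most one. They ask what the condition should be in general, and whether the bound on the complexity is needed. Theorem~\ref{th:main} gives such a condition for group actions, with none of their three hypotheses. Example~\ref{ex:plane} shows that their bound cannot be omitted.

For vector bundles and linearly reductive groups the corresponding statement is Kempf's descent lemma, see \cite[Th\'eor\`eme~2.3]{DN}, \cite{Nevins} and \cite[Theorem~10.3]{Alper-good}. Its failure in characteristic $p$ had to be circumvented, for instance, in the computation of Picard groups of moduli of bundles \cite{JM,Hoffmann}.

Our main external input is van der Kallen's finiteness theorem for cohomology \cite{vdK}. We also borrow Luna's use of Zariski's main theorem, and the use of Cohen factorizations in \cite{AT}.

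\subsection{Further directions}
The proof does not compute $\Sigma$ and $N$, because Proposition~\ref{prop:conn} is proved by contradiction. Effective bounds would be useful. We also do not treat stacks with adequate moduli spaces that are not quotient stacks, nor non-representable morphisms.

\subsection{Auxiliary results}

\subsubsection{Determinacy near a generic point}
Part (i) of Theorem~\ref{th:main} follows by noetherian induction from the next statement.

\begin{proposition}[See Proposition \ref{prop:generic}]
Let $G$ act admissibly on $\Spec A$ and let $\eta$ be a minimal prime of $A^G$. There is $s\in A^G\smallsetminus\eta$ such that a flat equivariant morphism to $\Spec A$, with admissible source, is strongly equivariant as soon as its base changes to $A_\eta$ and $A/sA$ are.
\end{proposition}

The proof bounds the torsion of $H^1(G,\cO_{X'})$ independently of $X'$. This is a nonlinear problem. We reduce it to a question about connections over a finite algebra, and answer that question by taking the product of all potential counterexamples.

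\subsubsection{Vector bundles}
The same test gives a form of Kempf's lemma in all characteristics, uniformly in the rank.

\begin{corollary}[See Corollary \ref{cor:kempf}]
An equivariant vector bundle on $X$ is the pullback of a vector bundle on $X\sslash G$ if and only if it is equivariantly trivial on $O_y^{(N)}$ for all $y\in\Sigma$.
\end{corollary}

For representations of quivers and for semistable bundles on a curve, order zero is enough in every characteristic; see Corollary~\ref{cor:quiver}.

\section{Generalities on reductive group actions}

\subsection{Quotients and special orbits}

\subsubsection{Reduction to $\GL_d$}
Given an admissible action on $X$, the scheme $\widetilde X=(\GL_d\times X)/G$ is affine and of finite type over $(\GL_d/G)\times Y$, hence over $Y$. Moreover $[\widetilde X/\GL_d]=[X/G]$. Quotients, special orbits and their neighborhoods, equivariant sheaves and their cohomology, and strong equivariance depend only on the quotient stacks. The properties of $f$ that we consider are fppf local on the target. So in all proofs before Section~\ref{sec:zero} we assume that $G=\GL_d$, regarded as a smooth group over $\ZZ$.

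\subsubsection{Admissible rings}
A ring $A$ with a $G$-action is \emph{admissible} if $R=A^G$ is noetherian and $A$ is finitely generated over $R$. A \emph{$G$-ideal} is a $G$-stable ideal. We write $H^i(M)$ for the cohomology $H^i(G,M)$ of the Hochschild complex $(M\otimes_\ZZ\ZZ[G]^{\otimes i},\partial)$. If $M$ is an equivariant $A$-module and $F$ is a flat $R$-module with trivial action, then
\begin{equation}\label{eq:flat}
H^i(M\otimes_RF)=H^i(M)\otimes_RF.
\end{equation}
We use the following known facts.

\begin{theorem}\label{th:known}
Let $G$ act on a finitely generated algebra $A$ over a noetherian ring $\Lambda_0$, by $\Lambda_0$-algebra automorphisms. Put $R=A^G$.

(i) $R$ is finitely generated over $\Lambda_0$. If $M$ is a finite equivariant $A$-module, each $H^i(M)$ is a finite $R$-module.

(ii) $\Spec A\to\Spec R$ is surjective and is a categorical quotient. If $R$ is local, any two nonempty closed $G$-stable subsets of $\Spec A$ meet.

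(iii) For every $R$-algebra $R_1$ and every $G$-ideal $I$, the homomorphisms $R_1\to(A\otimes_RR_1)^G$ and $R/I^G\to(A/I)^G$ induce homeomorphisms of spectra.
\end{theorem}

The statement on $H^i$ is \cite[Theorem~10.5]{vdK}, applied to the square zero extension $A\oplus M$. For the rest see \cite[Main Theorem and Sections~3, 9]{Alper-adequate}.

\subsubsection{The closed orbit}\label{sec:orbit}
Let $A$ be admissible, with $R$ local of residue field $k$. By Theorem~\ref{th:known}(ii), $A$ has a largest proper $G$-ideal $P$. It is radical because $G$ is smooth. We call $O=\Spec A/P$ the \emph{closed orbit}. The support of a nonzero finite equivariant $A$-module contains $O$.

The equivariant module $A/P$ is simple, so $\kappa=(A/P)^G$ is a field. It is finite over $k$. The stack $[O/G]$ is reduced and has one point, so it is a gerbe over $\kappa$ \cite[Theorem~B.2]{Rydh-devissage}. In other words, $O$ is a homogeneous space of $G_\kappa$. A quasi-coherent sheaf on a gerbe comes from the base exactly when the inertia acts trivially on it. This justifies the description of $0$-inertness in Section~\ref{sec:setting}.

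The special orbit $O_y$ is the closed orbit of $X\times_Y\Spec\cO_{Y,y}$, and $O_y^{(n)}$ is defined by $P^{n+1}$. By Theorem~\ref{th:known}(iii), the special orbits of a closed stable subscheme of $X$ are the special orbits of $X$ that it contains.

\begin{lemma}\label{lem:orbit}
With this notation, let $R\to R_1$ be a local homomorphism to a noetherian local ring with residue field $k_1$. Then $C=A\otimes_RR_1$ is admissible, $C^G$ is local, and the closed orbit of $\Spec C$ equals $O\otimes_kk_1$ as a set.
\end{lemma}
\begin{proof}
The first two claims follow from Theorem~\ref{th:known}. The orbits in the closed subset $O\otimes_kk_1$ are its fibers over the finite discrete scheme $\Spec(\kappa\otimes_kk_1)$. They are closed, so there is only one.
\end{proof}

In particular, a strongly equivariant morphism maps special orbits into special orbits.

\subsection{Passing from infinitesimal to local statements}

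\subsubsection{Lifting invariants}
The next lemma is the usual argument for the theorem on formal functions \cite[$\rm III_1$, 4.1]{EGA}; compare \cite{AHL}.

\begin{lemma}\label{lem:AR}
Let $A$ be admissible, let $I$ be a $G$-ideal, and put $\fa_n=(I^n)^G$.

(i) There is $e\ge1$ such that $\fa_{je}=\fa_e^j$ for all $j\ge1$.

(ii) For fixed $n$ and all large $m$, the image of $(A/I^m)^G$ in $(A/I^n)^G$ is $R/\fa_n$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{th:known}(i) to $\cA=\bigoplus_n I^n$. The graded ring $\cA^G=\bigoplus_n\fa_n$ is finitely generated over $R$, which gives (i). Put
$$K_n=\Coker\bigl(R\to(A/I^n)^G\bigr)=\Ker\bigl(H^1(I^n)\to H^1(A)\bigr).$$
Then $\bigoplus_n K_n$ is a graded submodule of the finite $\cA^G$-module $H^1(\cA)$. So $\bigoplus_jK_{je}$ is finite over $\bigoplus_j\fa_e^j$, and $K_{2je}=\fa_{je}\cdot K_{je}$ for large $j$. The image of the transition map $K_{2je}\to K_{je}$ is therefore the $R$-submodule $\fa_{je}K_{je}$. It is zero, since $\fa_{je}$ kills $(A/I^{je})^G$. Taking $je\ge n$ gives (ii).
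\end{proof}

\subsubsection{A criterion for isomorphisms}

\begin{lemma}\label{lem:iso}
Let $A'$ be admissible with $R'=A'^G$ local. Let $\phi\colon C\to A'$ be an equivariant homomorphism of finitely generated $R'$-algebras, with $C^G$ local. Suppose that $Q\subset C$ is a $G$-ideal such that $QA'\ne A'$ and $C/Q^n\to A'/Q^nA'$ is bijective for all $n$. Then $\phi$ is an isomorphism.
\end{lemma}
\begin{proof}
The locus where $\Spec A'\to\Spec C$ is not quasi-finite is closed and stable, and it misses $V(QA')$. So it is empty. By Zariski's main theorem, $\Spec A'$ is open in $\Spec D$ for every large enough finite $C$-subalgebra $D\subset A'$. Integral closure commutes with smooth base change, so the integral closure of $C$ in $A'$ is $G$-stable. Hence we may take $D$ to be $G$-stable. Then $D^G=R'$ is local.

The scheme $V(QA')$ is closed in $\Spec C$, hence in $\Spec D$. It misses the closed stable subset $\Spec D\smallsetminus\Spec A'$, which is therefore empty. Thus $\phi$ is finite. Its kernel and cokernel are finite equivariant $C$-modules with zero $Q$-adic completion. Their supports miss the nonempty set $V(Q)$, so both modules vanish.
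\end{proof}

\section{Flat homomorphisms}
In this section $A\to A'$ is a flat equivariant homomorphism of admissible rings, with invariants $R\to R'$. An equivariant $A$-module $M$ is \emph{generated by invariants} if $M=AM^G$. This property is preserved by quotients and by equivariant base change.

\subsection{The criterion of infinite order}

\begin{proposition}\label{prop:local}
Let $I\subset A$ be a $G$-ideal such that $A'/I^nA'$ is generated by invariants for all $n$. Let $y'$ be a prime of $R'$ containing $(IA')^G$. Then $R'_{y'}$ is flat over $R$, and $A\otimes_RR'_{y'}=A'_{y'}$.
\end{proposition}
\begin{proof}
Localize so that $(R,\fm)\to(R',\fm')$ is local and $y'=\fm'$. Let $P$ and $P'$ be the ideals of the closed orbits. Then $IA'\subset P'$ and $I\subset P$. In particular, each $A'/P^nA'$ is generated by invariants.

We first check that $PA'\subset P'$. Put $\kappa'=(A'/P')^G$. The map $A\otimes_R\kappa'\to A'/P'$ is onto, so its kernel is a maximal $G$-ideal. By Lemma~\ref{lem:orbit} this kernel contains the image of $P$.

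By Lemma~\ref{lem:AR}(ii) for the ideal $PA'$, the $A$-module $A'/PA'$ is generated by the image of $R'$. It is thus a sum of copies of the simple equivariant module $A/P$, and so it has an $A/P$-basis consisting of elements $e_i\in R'$. By flatness the $e_i$ form a basis of $A'/P^nA'$ over $A/P^n$ for every $n$. Hence
$$(A'/P^nA')^G=\bigoplus_i(A/P^n)^Ge_i.$$
Put $\fa_n=(P^n)^G$ and $\fa'_n=(P^nA')^G$. Applying Lemma~\ref{lem:AR}(ii) on both sides, we get $R'/\fa'_n=\bigoplus_i(R/\fa_n)e_i$. It follows that $\fa'_n=\fa_nR'+\fa'_m$ for all $m\ge n$. By Lemma~\ref{lem:AR}(i), every power of $\fm'$ contains some $\fa'_m$. So $\fa'_n=\fa_nR'$ by Krull's intersection theorem.

Thus $R'/\fa_nR'$ is free over $R/\fa_n$ with basis $(e_i)$. Every power of $\fm$ contains some $\fa_n$, so $R'$ is flat over $R$ by the local criterion \cite[Theorem~22.3]{Matsumura}. Finally, for $C=A\otimes_RR'$ the $e_i$ form a basis of $C/P^nC$ over $A/P^n$. So Lemma~\ref{lem:iso} applies with $Q=PC$.
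\end{proof}

\subsection{Consequences}
The case $I=0$, together with \eqref{eq:flat}, gives the first corollary.

\begin{corollary}\label{cor:flat}
The morphism $\Spec A'\to\Spec A$ is strongly equivariant if and only if $A'$ is generated by invariants. In this case $R'$ is flat over $R$, and $H^i(M\otimes_AA')=H^i(M)\otimes_RR'$ for every equivariant $A$-module $M$.
\end{corollary}

So for flat $f$, condition (b) of Section~\ref{sec:setting} says that $A'/P^{n+1}A'$ is generated by invariants. In particular, $n$-inert flat morphisms are $m$-inert for $m\le n$.

\begin{corollary}\label{cor:lift}
Let $I\subset A$ be a $G$-ideal with $H^1(I^j/I^{j+1})=0$ for all $j>n$. If $A'/I^{n+1}A'$ is generated by invariants, then $A\otimes_RR'_{y'}=A'_{y'}$ for every prime $y'\supset(IA')^G$.
\end{corollary}
\begin{proof}
Corollary~\ref{cor:flat} for $A/I\to A'/IA'$ gives $H^1(I^jA'/I^{j+1}A')=0$ for $j>n$. So the invariants of $A'/I^{n+1}A'$ lift to all orders, and Proposition~\ref{prop:local} applies.
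\end{proof}

\section{Finite determinacy}
Until the end of Section~\ref{sec:generic} we fix an admissible ring $A$ and a minimal prime $\eta$ of $R=A^G$, and put $S=R\smallsetminus\eta$. The \emph{torsion} of an $R$-module $M$ is the kernel of $M\to M_\eta$. If $M$ is finite over $R$ or over $A$, one element of $S$ kills its torsion. A statement holds for \emph{sufficiently divisible} $t\in S$ if it holds for all multiples in $S$ of some element of $S$.

\subsection{Connections}

\subsubsection{The definition}
Let $R_1$ be a finite $R$-algebra such that the artinian ring $R_{1,\eta}$ is local. Let $\Omega$ be a finite $R_1\otimes_RR_1$-module, viewed as an $R_1$-bimodule, and let $\delta\colon R_1\to\Omega$ be $R$-linear. A \emph{connection} is a flat $R_1$-module $F$, not necessarily finite, with an $R$-linear map $\nabla\colon F\to\Omega\otimes_{R_1}F$ such that
$$\nabla(av)=a\nabla(v)+\delta(a)\otimes v\qquad(a\in R_1,\ v\in F).$$
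Elements of $\Ker\nabla$ are \emph{horizontal}. A connection is \emph{generically trivial} if its horizontal elements generate $F_\eta$ over $R_{1,\eta}$.

\begin{lemma}\label{lem:summand}
Let $F\subset\Phi$ be an inclusion of connections which are $R_{1,\eta}$-modules. If $\Phi$ is generated by horizontal elements, then $F$ is a direct summand of $\Phi$ as a connection.
\end{lemma}
\begin{proof}
Let $\fm$ be the maximal ideal of $R_{1,\eta}$. It is nilpotent, so flat modules are free, and any lift of a basis modulo $\fm$ is a basis. In particular, $\Phi$ has a horizontal basis $(v_i)$.

The map $F/\fm F\to\Phi/\fm\Phi$ is injective. Indeed, choose $a\ne0$ with $a\fm=0$. An element $v\in F\smallsetminus\fm F$ belongs to a basis of $F$, so $av\ne0$, and hence $v\notin\fm\Phi$.

Choose some of the $v_i$ that give a basis of a complement of $F/\fm F$ in $\Phi/\fm\Phi$, and let $\Phi_0$ be their span. Then $\Phi=F\oplus\Phi_0$. The formula $\nabla(av_i)=\delta(a)\otimes v_i$ shows that $\nabla(\Phi_0)\subset\Omega\otimes\Phi_0$.
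\end{proof}

\subsubsection{Uniform denominators}

\begin{proposition}\label{prop:conn}
There is $t\in S$, depending only on $(R_1,\Omega,\delta)$, such that for every generically trivial connection $(F,\nabla)$ one has $tF\subset R_1\Ker\nabla$, and $t$ kills the torsion of $\Coker\nabla$.
\end{proposition}
\begin{proof}
Suppose not. For each $t\in S$ choose a generically trivial connection $F^t$, an element $v_t\in F^t$, and an element $u_t\in\Omega\otimes F^t$ with torsion class in $\Coker\nabla$, such that
\begin{equation}\label{eq:bad}
tv_t\notin R_1\Ker\nabla\qquad\text{or}\qquad tu_t\notin\nabla(F^t).
\end{equation}
Put $F=\prod_tF^t$ and $\Phi=\prod_t(F^t)_\eta$. Products of flat modules over a noetherian ring are flat \cite{Chase}. The functor $\Omega\otimes_{R_1}-$ commutes with products, since $\Omega$ is finitely presented. So $F$ and $\Phi$ are connections.

Let $b_1,\dots,b_r$ generate $R_1$ as an $R$-module. Every element of $(F^t)_\eta$ has the form $\sum b_iw_i$ with $w_i$ horizontal, so the same is true in $\Phi$. Next, an element of $S$ that kills the torsion of $R_1$ kills the torsion of every flat module $F^t$. Therefore $F_\eta\to\Phi$ is injective. By Lemma~\ref{lem:summand}, $F_\eta$ is a direct summand of $\Phi$ as a connection.

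It follows that $F_\eta$ is generated by horizontal elements. Also $u=(u_t)$ lies in $\nabla(\Phi)$, and hence in $\nabla(F_\eta)$. So, with $v=(v_t)$, there is $s\in S$ such that $sv\in R_1\Ker\nabla$ and $su\in\nabla(F)$. The $s$-th components contradict \eqref{eq:bad}.
\end{proof}

\subsection{Torsion in cohomology}
From now on $A'$ denotes a variable flat equivariant admissible $A$-algebra, and $M'=M\otimes_AA'$. If $B$ is a finite equivariant $A$-algebra, then $B\to B'$ is a flat homomorphism of admissible rings. For $B'$ and its quotients and localizations, generation by invariants is meant over $B$. If $T$ is the torsion of $B$, then $TB'$ is the torsion of $B'$.

\subsubsection{Gluing}

\begin{lemma}\label{lem:glue}
Let $t\in S$ kill the torsion of $B$, and suppose that $t^4$ kills the $t$-power torsion of $H^1(B')$. If $B'[1/t]$ and $B'/t^6B'$ are generated by invariants, so is $B'$.
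\end{lemma}
\begin{proof}
Let $e\in B'$ be invariant modulo $t^6$, and write $\partial e=t^6u$. The cochain $\partial u$ is torsion, so $tu$ is a cocycle. Its class is killed by $t^5$, hence by $t^4$. Thus $t^5u=\partial v$ for some $v\in B'$, and $e-tv$ is invariant.

So $B'^G$ generates $B'/tB'$, and therefore it generates $B'/t^nB'$ for all $n$. By Proposition~\ref{prop:local}, the map $B\otimes B'^G\to B'$ is onto at the primes of $B'^G$ containing $t$. It is onto at the other primes by assumption.
\end{proof}

\subsubsection{A first bound}

\begin{lemma}\label{lem:linear}
Let $J\subset B$ be a $G$-ideal with $H^1(J)_\eta=0$. For sufficiently divisible $t\in S$ the following holds for all $A'$: if $B'/J'$ and $B'/t^3B'$ are generated by invariants, then $t^4$ kills the $t$-power torsion of $H^1(B')$.
\end{lemma}
\begin{proof}
Let $M$ be $J$ modulo its torsion. Take $t$ that kills $H^1(M)$ and the torsion of $B$, of $H^2(M)$ and of $H^1(B/J)$. Multiplication by $t$ is injective on $M$, and hence on $M'$.

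The long exact sequence for multiplication by $t^3$ on $M$ shows that $t^2$ kills $H^1(M/t^3M)$. By Corollary~\ref{cor:flat} for $B/t^3B$, it also kills $H^1(M'/t^3M')$. This module contains $H^1(M')/t^3H^1(M')$, so $t^2H^1(M')=t^3H^1(M')$. Now $H^1(M')$ is finite over $B'^G$. By Nakayama's lemma, $t^2H^1(M')$ vanishes at all primes of $B'^G$ containing $t$. Multiplication by $t$ on $J'$ factors through $M'$, so $t^3H^1(J')$ also vanishes at these primes.

Let $x\in H^1(B')$ be killed by a power of $t$. By Corollary~\ref{cor:flat} for $B/J$, the element $t$ kills the torsion of $H^1(B'/J')$. So $tx$ comes from $H^1(J')$, and $t^4x$ vanishes at the primes containing $t$. It clearly vanishes at the other primes.
\end{proof}

\subsubsection{The generic special orbit}
Let $P\subset A$ be the preimage of the largest proper $G$-ideal of $A_\eta$. Then $P\cap R=\eta$, and $A/P$ embeds in the coordinate ring $(A/P)_\eta$ of $O_\eta$.

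\begin{lemma}\label{lem:vanish}
There is $n\ge 0$ such that, for sufficiently divisible $t\in S$ and all $j>n$, the modules $H^1(P^j)[1/t]$ and $H^1(P^j/P^{j+1})[1/t]$ vanish.
\end{lemma}
\begin{proof}
Choose $t$ such that $\eta R[1/t]$ is nilpotent, and put $\cA=\bigoplus_jP^j$. The $R[1/t]$-algebra $\cA^G[1/t]$ is generated by finitely many nilpotent elements of positive degree. So it vanishes in large degrees, and so do the finite graded modules $H^1(\cA)[1/t]$ and $H^1(\cA/P\cA)[1/t]$.
\end{proof}

\subsection{Determinacy near a generic point}\label{sec:generic}

\begin{proposition}\label{prop:generic}
There is $s\in S$ such that every $A'$ for which $A'_\eta$ and $A'/sA'$ are generated by invariants is itself generated by invariants.
\end{proposition}
\begin{proof}
Call a finite equivariant $A$-algebra $B$ \emph{determined} if there is $s\in S$ such that $B'$ is generated by invariants whenever $A'_\eta$ and $A'/sA'$ are. We show in turn that a finite extension of $A/P$, the ring $A/P$, the rings $A/P^n$, and $A$ are determined.

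In each step $t\in S$ is sufficiently divisible and is chosen independently of $A'$. In particular, it is a multiple of the element $s$ from the previous step. We assume that $A'_\eta$ and $A'/t^6A'$ are generated by invariants, and verify the hypotheses of Lemma~\ref{lem:glue}. The step then ends with $s=t^6$.

\smallskip
Step 1. \emph{The ring $B=A/P$ has a determined finite extension $B_1$ such that $B_{1,\eta}$ is faithfully flat over $B_\eta$, the ring $B_{1,\eta}^G$ is a field, and $H^1(B_1)_\eta=0$.}

The orbit $O_\eta$ is homogeneous over $\kappa=B_\eta^G$. Choose a finite extension $K/\kappa$ and a point of $O_\eta(K)$ such that the reduced identity component $\Gamma$ of its stabilizer is a smooth subgroup of $G_K$. The morphism $G_K/\Gamma\to O_\eta$ is finite and faithfully flat. So $G_K/\Gamma=\Spec D$ is affine, and $\Gamma$ is reductive by Matsushima's theorem \cite[Section~9]{Alper-adequate}. As $\Gamma$ is connected, we get $D^G=K$ and
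$$H^1(D)=H^1(\Gamma,K)=\Hom(\Gamma,\mathbb G_a)=0.$$
Choose a finite $G$-stable $B$-submodule $V\subset D$ with $V_\eta=D$, and $a\in S$ with $aV\cdot V\subset V$. Then $B_1=B+aV$ is a finite equivariant $B$-algebra with $B_{1,\eta}=D$. Its ring of invariants $R_1$ is a domain with $R_{1,\eta}=K$.

For sufficiently divisible $t$, the base point of $G_K/\Gamma$ extends to an $R_1[1/t]$-point $x$ of $\Spec B_1[1/t]$ whose orbit map $G_{R_1[1/t]}\to\Spec B_1[1/t]$ is faithfully flat \cite[$\rm IV_3$, 8.10.5 and 11.2.6]{EGA}. The stabilizer $G_x$ is then flat over $R_1[1/t]$, and $x^*$ identifies equivariant $B_1[1/t]$-modules with $G_x$-modules. The $G_x$-module $x^*B'_1$ is flat over the domain $R_1[1/t]$, and the action on it is trivial over $K$. So the action is trivial, and $B'_1[1/t]$ is generated by invariants. Lemma~\ref{lem:linear} with $J=B_1$ gives the bound on torsion. Thus $B_1$ is determined.

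\smallskip
Steps 2 and 3 both start from a determined algebra $B_1$ such that $R_1=B_1^G$ has local $R_{1,\eta}$. By Corollary~\ref{cor:flat}, $B'_1=B_1\otimes_{R_1}F$, where $F=B_1'^G$ is flat over $R_1$. We note that
\begin{equation}\label{eq:gen}
\text{the image of $A'^G$ generates $F_\eta$ over $R_{1,\eta}$.}
\end{equation}
Indeed, this image generates $B'_{1,\eta}$ over $B_{1,\eta}$, and over an artinian local ring the tensor product of two nonzero modules is nonzero.

\smallskip
Step 2. \emph{The ring $B=A/P$ is determined.}

Take $B_1$ from Step 1. Put $B_2=B_1\otimes_BB_1$ and $\Omega=B_2^G$, with $R_1$ acting on the left through the first factor and on the right through the second. Then $B_2'^G=\Omega\otimes_{R_1}F$. The map $\theta\colon B_1\to B_2$, $\theta(b)=b\otimes1-1\otimes b$, satisfies
$$\theta(ab)=(a\otimes1)\theta(b)+\theta(a)(1\otimes b).$$
So $\theta$ and $\theta\otimes A'$ induce on invariants a map $\delta\colon R_1\to\Omega$ and a connection $\nabla$ on $F$. It is generically trivial by \eqref{eq:gen}.

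Take $t$ as in Proposition~\ref{prop:conn}. We also require that $B_1[1/t]$ be faithfully flat over $B[1/t]$, and that $t$ kill $H^1(B_1)$ and the kernel of the map $Q=B_1/B\to B_2$ induced by $\theta$. This is possible because the kernel is torsion, by faithfully flat descent. Descent also gives $(\Ker\nabla)[1/t]=B'^G[1/t]$. So $B'^G$ generates $B'_1[1/t]$ over $B_1[1/t]$. By faithful flatness it generates $B'[1/t]$ over $B[1/t]$.

There is an exact sequence
$$0\to\Coker(F\to Q'^G)\to H^1(B')\to H^1(B_1)\otimes_{R_1}F.$$
The element $t$ kills the last term, the kernel of $\Coker(F\to Q'^G)\to\Coker\nabla$, and the torsion of $\Coker\nabla$. So $t^3$ kills the torsion of $H^1(B')$.

\smallskip
Step 3. \emph{If $n\ge1$ and $B_1=A/P^n$ is determined, then so is $B=A/P^{n+1}$.}

The ring $R_{1,\eta}$ is local by Theorem~\ref{th:known}(iii). Put $J=P^n/P^{n+1}$ and $\Omega=H^1(J)$, with the same action of $R_1$ on both sides. Let $\delta\colon R_1\to\Omega$ be the connecting map. Since $J'=J\otimes_{R_1}F$, we have an exact sequence
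$$B'^G\to F\xrightarrow{\ \nabla\ }\Omega\otimes_{R_1}F\to H^1(B')\to H^1(B_1)\otimes_{R_1}F.$$
If $a\in B$ and $v\in B'$ are invariant modulo $J$, then $\partial(av)=a\,\partial v+(\partial a)v$, because $J^2=0$. So $\nabla$ is a connection. It is generically trivial by \eqref{eq:gen}.

Take $t$ as in Proposition~\ref{prop:conn} that also kills the torsion of $H^1(B_1)$. Then $B'^G$ generates $B'_1[1/t]$ over $B_1[1/t]$. As $J$ is nilpotent, it generates $B'[1/t]$ over $B[1/t]$. The exact sequence shows that $t^2$ kills the torsion of $H^1(B')$.

\smallskip
Step 4. \emph{The ring $A$ is determined.}

Take $n$ as in Lemma~\ref{lem:vanish}. By Steps 2 and 3 we may assume that $A'/P^{n+1}A'$ is generated by invariants. Lemma~\ref{lem:linear} with $J=P^{n+1}$ gives the bound on torsion. It remains to treat $A'[1/t]$.

Corollary~\ref{cor:flat} for $A_\eta$ shows that $(PA')^G_\eta=\eta A'^G_\eta$, which is nilpotent. Since $t$ kills the torsion of $A'$, the map $A'[1/t]\to A'_\eta$ is injective. So $(PA')^G$ lies in every prime of $A'^G[1/t]$. By Lemma~\ref{lem:vanish} and Corollary~\ref{cor:lift}, $A'[1/t]$ is generated by invariants.
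\end{proof}

\subsection{The affine case}

\begin{theorem}\label{th:affine}
Let $A$ be admissible. There are a finite set $\Sigma\subset\Spec A^G$ and $N\ge0$ such that a flat equivariant admissible $A$-algebra $A'$ is generated by invariants whenever $\Spec A'\to\Spec A$ is $N$-inert over the points of $\Sigma$.
\end{theorem}
\begin{proof}
By noetherian induction we may assume that $A\ne0$ and that the theorem holds for $A/I$ for all nonzero $G$-ideals $I$. Choose a minimal prime $\eta$ of $A^G$. Take $n$ as in Lemma~\ref{lem:vanish} and $s$ as in Proposition~\ref{prop:generic}. Since $s\ne0$, the theorem holds for $A/sA$ with some $\Sigma_1$ and $N_1$. By Theorem~\ref{th:known}(iii) we may view $\Sigma_1$ as a subset of $\Spec A^G$. Put $\Sigma=\Sigma_1\cup\{\eta\}$ and $N=\max(n,N_1)$.

Suppose that $A'$ is $N$-inert over $\Sigma$. By \S\ref{sec:orbit}, $A'/sA'$ is $N_1$-inert over $\Sigma_1$, so it is generated by invariants. All primes of $A'^G_\eta$ lie over $\eta$, and by condition (a) of Section~\ref{sec:setting} they contain $(PA')^G$. So $A'_\eta$ is generated by invariants by Corollary~\ref{cor:lift}. Proposition~\ref{prop:generic} completes the proof.
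\end{proof}

\section{Luna's fundamental lemma}

\subsection{Morphisms that need not be flat}

\subsubsection{Descent of lci}
Let $R\to R'$ be a local homomorphism of noetherian local rings, and let $l$ be the residue field of $R'$. By \cite[Theorem~1.1]{AFH} it has a \emph{Cohen factorization} $R\to D\twoheadrightarrow\widehat R'$, where $D$ is a complete noetherian local ring, flat over $R$ with regular closed fiber. The homomorphism is a \emph{complete intersection} if the kernel of $D\to\widehat R'$ is generated by a regular sequence. This does not depend on the factorization, and it is equivalent to $H_2(\LL_{R'/R}\otimes^{\rm L}l)=0$ \cite[Section~1]{Avramov}. A morphism is \emph{lci} if all its local homomorphisms are complete intersections.

\begin{proposition}\label{prop:lci}
A strongly equivariant morphism $f$ is lci if and only if $f\sslash G$ is lci and $\Tor$-independent of $\pi$.
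\end{proposition}
\begin{proof}
The cotangent complex commutes with $\Tor$-independent base change, which gives the ``if'' part. For the converse we may assume that $X=\Spec A$ and $X'=\Spec A'$, that $R\to R'$ is local, and that $A'=A\otimes_RR'$.

Any finite extension of the residue field $k$ of $R$ is the residue field of a finite free local $R$-algebra $R_1$ \cite[$0_{\rm III}$, 10.3.2]{EGA}. We may replace $R$ by $R_1$, and $R'$ by a localization of $R'\otimes_RR_1$ at a maximal ideal. Indeed, by flatness and the criterion with $H_2$, the hypotheses persist and the conclusions descend. So by Lemma~\ref{lem:orbit} we may assume that the closed orbit of $X$ has a $k$-point $x$.

Choose a Cohen factorization $R\to D\to D/I=\widehat R'$ and put $C=A\otimes_RD$. By \eqref{eq:flat}, $C^G=D$ and $(C/IC)^G=(A'\otimes_{R'}\widehat R')^G=D/I$. Let $z\in\Spec C$ and $x'\in X'$ be the points lying over $x$ and over the closed points of $\Spec D$ and $\Spec R'$. The point $z$ lies in the closed orbit. The map $\cO_{X,x}\to C_z$ is flat and has the same closed fiber as $R\to D$. So $\cO_{X,x}\to\widehat C_z\to\widehat\cO_{X',x'}$ is a Cohen factorization, and $IC_z$ is generated by a regular sequence.

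Choose $a_1,\dots,a_c\in I$ that generate $IC_z$ minimally. They form a regular sequence in $C_z$. Put $C_i=C/(a_1,\dots,a_i)$. The modules $IC_c$ and $\Ker(a_i\colon C_{i-1}\to C_{i-1})$ are finite and equivariant, and they vanish at $z$. So they are zero. Thus $a_1,\dots,a_c$ is a regular sequence in $C$ and $C_c=C/IC$.

We claim that $D\to C_i^G$ is onto for all $i$. This is known for $i=c$. Consider the exact sequence
\begin{equation}\label{eq:koszul}
0\to C_{i-1}^G\xrightarrow{\ a_i\ }C_{i-1}^G\to C_i^G.
\end{equation}
If $D\to C_i^G$ is onto, then so is $D\to C_{i-1}^G/a_iC_{i-1}^G$. As $C_{i-1}^G$ is finite over $D$, the claim follows by Nakayama's lemma and descending induction.

Now \eqref{eq:koszul} and ascending induction show that $C_i^G=D/(a_1,\dots,a_i)$ and that $a_1,\dots,a_c$ is a regular sequence in $D$. It generates $I$, so $R\to R'$ is a complete intersection. Finally, $\Tor_j^R(A,\widehat R')=\Tor^D_j(C,D/I)$ is the Koszul homology of a regular sequence in $C$. So it vanishes for $j>0$.
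\end{proof}

\subsubsection{The formal criterion}\label{sec:formal}
Consider the formal schemes $\widehat X_y=\varinjlim_nO_y^{(n)}$ and $\widehat X_y\sslash G=\varinjlim_n(O_y^{(n)}\sslash G)$. Suppose that $f$ maps $O_{y'}$ into $O_y$. We say that $f$ is \emph{formally strongly equivariant along} $O_{y'}$ if
\begin{equation}\label{eq:formal}
\widehat X'_{y'}\longrightarrow\widehat X_y\times_{\widehat X_y\sslash G}(\widehat X'_{y'}\sslash G)
\end{equation}
is an isomorphism.

\begin{proposition}\label{prop:formal}
An equivariant morphism is strongly equivariant if and only if it maps special orbits into special orbits and is formally strongly equivariant along each of them.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:orbit} we may assume that $f$ maps special orbits into special orbits. Localize at $y'$ and $y$, and put $C=A\otimes_RR'$. Let $Q\subset C$ and $P'\subset A'$ be the ideals of the closed orbits. Lemma~\ref{lem:AR} gives $\widehat X_y\sslash G=\Spf\widehat R$ and $\widehat X'_{y'}\sslash G=\Spf\widehat R'$. So by Lemma~\ref{lem:orbit}, the morphism \eqref{eq:formal} is the completion of $\Spec A'\to\Spec C$ along the closed orbits. This proves necessity.

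Conversely, suppose that \eqref{eq:formal} is an isomorphism. Since $Q$ and $P'$ are radical, $C/Q^n=A'/P'^n$ for all $n$. In particular $P'=QA'+P'^2$. The support of $P'/QA'$ therefore misses the closed orbit, and $P'=QA'$. Now Lemma~\ref{lem:iso} gives $C=A'$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Parts (iii) and (iv) are Propositions~\ref{prop:lci} and~\ref{prop:formal}.

(i) Cover $Y$ by finitely many affine open subschemes and apply Theorem~\ref{th:affine} to their preimages. Let $\Sigma$ be the union of the resulting sets, and let $N$ be the largest of the resulting integers. All conditions are local on $Y'$, so Theorem~\ref{th:affine} and Corollary~\ref{cor:flat} give sufficiency. Conversely, a flat strongly equivariant morphism is $n$-inert over every point for every $n$, by Lemma~\ref{lem:orbit} and Corollary~\ref{cor:flat}.

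(ii) Each $\bfP$ implies flatness, so (1) and (2) are equivalent by (i). Each $\bfP$ is stable under base change along the finite type morphism $\pi$, so (3) implies (2).

Assume (2) and put $g=f\sslash G$. Then $g$ is flat by Corollary~\ref{cor:flat}. If $f$ is syntomic, so is $g$, by (iii). Since $\pi$ is surjective and of finite type, every fiber of $g$ becomes a fiber of $f$ after a finite field extension. Hence $g$ is regular if $f$ is. If $f$ is locally of finite type, so is $g$, by Theorem~\ref{th:known}(i). For flat morphisms locally of finite type, being smooth, \'etale or an open embedding is a condition on the geometric fibers. This settles the remaining cases.
\end{proof}

\begin{corollary}\label{cor:kempf}
With $X$, $\Sigma$ and $N$ as in Theorem~\ref{th:main}, an equivariant vector bundle $\cE$ on $X$ is the pullback of a vector bundle on $Y$ if and only if it is equivariantly trivial on $O_y^{(N)}$ for all $y\in\Sigma$.
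\end{corollary}
\begin{proof}
Necessity is clear. For sufficiency, let $X'$ be the relative spectrum of the square zero extension $\cO_X\oplus\cE$. The morphism $X'\to X$ is a finite flat homeomorphism, and it is $N$-inert over $\Sigma$. So it is strongly flat. This means that the coherent sheaf $(\pi_*\cE)^G$ is flat and pulls back to $\cE$.
\end{proof}

\subsection{When order zero suffices}\label{sec:zero}
From here on $G$ is again any group as in Section~\ref{sec:setting}.

\begin{proposition}\label{prop:zero}
If the orbits $O_y$ with $y\in\Sigma$ have linearly reductive stabilizers, then Theorem~\ref{th:main} holds with $N=0$.
\end{proposition}
\begin{proof}
Quasi-coherent sheaves on the gerbe $[O_y/G]$ have no higher cohomology. By Corollary~\ref{cor:lift}, a flat morphism that is $0$-inert over $y$ is then $n$-inert over $y$ for all $n$.
\end{proof}

The same argument applies to some moduli problems whose stabilizers are not linearly reductive.

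\begin{corollary}\label{cor:quiver}
Work over an algebraically closed field of any characteristic. Let $X$ be either the space of representations of a quiver with a given dimension vector, or the open subscheme of a Quot scheme whose quotient is the moduli space of semistable vector bundles on a smooth projective curve. Give $X$ its usual action. Then a flat equivariant morphism of finite type to $X$, with admissible source, is strongly equivariant if and only if it is $0$-inert over all closed points of $Y$.
\end{corollary}
\begin{proof}
The special orbit over a closed point corresponds to a semisimple or polystable object $E=\bigoplus_iE_i\otimes V_i$. Its stabilizer is $\Gamma=\prod_i\GL(V_i)$. The scheme $X$ is smooth, and the normal space to the orbit is
$$W=\Ext^1(E,E)=\bigoplus_{i,j}\Ext^1(E_i,E_j)\otimes\Hom(V_i,V_j).$$
This is the space of representations of a quiver, so $\Sym W^*$ has a good filtration \cite{Donkin}. Hence $H^1(G,P^j/P^{j+1})=H^1(\Gamma,\Sym^jW^*)=0$ for all $j$ \cite[II.4.13]{Jantzen}. Now apply Corollary~\ref{cor:lift} at the closed points of $Y'$.
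\end{proof}

\subsection{Some counterexamples}
If $A\to A'$ is faithfully flat and strongly equivariant, then $R\to R'$ is faithfully flat, and Corollary~\ref{cor:flat} shows that $H^1(G,A)\to H^1(G,A')$ is injective. Now let $\alpha$ be a cocycle with nonzero class in $H^1(G,A)$, and let $G$ act on $A[z]$ by $z\mapsto z+\alpha$. The class dies in $A[z]$. So the smooth morphism $\Spec A[z]\to\Spec A$ is not strongly equivariant.

\begin{example}[No bound in terms of $G$]\label{ex:group}
Let $G$ be a group over a field $k$ that is not linearly reductive. Choose a finite-dimensional representation $V$ and a cocycle $\beta$ with nonzero class in $H^1(G,V)$. Put $A=(k\oplus V)[t]/(t^{n+1})$, with $V^2=0$ and $t$ invariant, and take $\alpha=t^n\beta$. The scheme $\Spec A$ has one point, with ideal $P=(t,V)$, and $\alpha$ vanishes modulo $P^{n+1}$. So $\Spec A[z]\to\Spec A$ is smooth and $n$-inert, but not strongly equivariant.
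\end{example}

\begin{example}[Inertness does not suffice]\label{ex:plane}
Let $k\supset\FF_{p^2}$ be a field and let $G$ be the additive group of $\FF_{p^2}$. Fix $m\ge1$. Let $\lambda\in G$ act on $A=k[t,x]$ and on $A[z]$ by
$$t\mapsto t,\qquad x\mapsto x+\lambda t^m,\qquad z\mapsto z+\lambda^pt^m.$$
Grade $A$ by $\deg t=1$ and $\deg x=m$. The coboundaries of degree $m$ are the maps $\lambda\mapsto c\lambda t^m$ with $c\in k$. So the cocycle $\lambda\mapsto\lambda^pt^m$ has nonzero class, and $f\colon\bbA^3\to\bbA^2$ is not strongly equivariant.

On the other hand, $f$ is inert, since each $\lambda\ne0$ has fixed scheme $V(t^m)$ in both spaces. It is also $(m-1)$-inert over every point. Indeed, $z$ is invariant modulo $t^m$, and $z-x^pt^{-m(p-1)}$ is invariant where $t\ne0$. Finally, $A$ is free over $A^G=k[t,\prod_\lambda(x+\lambda t^m)]$. So the descent theorem of \cite{RRZ} for flat morphisms fails without the hypothesis on complexity.
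\end{example}

\begin{example}[No test of bounded order without flatness]\label{ex:lci}
Take $m=1$ in Example~\ref{ex:plane} and adjoin an invariant variable $w$, so that $X=\Spec k[t,x,w]$. For $n\ge0$ put
$$X'=\Spec k[t,x,w,z]/(w^{n+2}),\qquad z\mapsto z+\lambda^ptw^{n+1}.$$
The morphism $f\colon X'\to X$ is lci and inert. The homology of its cotangent complex is free on the invariant classes of $dz$ and $w^{n+2}$. The base change of $f$ to any $O_y^{(n)}$ is either empty or the projection $O_y^{(n)}\times\bbA^1\to O_y^{(n)}$, with $z$ invariant. So $f$ is $n$-inert over every point.

However, the cocycle $\lambda\mapsto\lambda^ptw^{n+1}$ has nonzero class over $k[t,x,w]/(w^{n+2})$. So the coordinate ring of $X'$ is not generated by invariants, and $f$ is not strongly equivariant. If we let $z$ be invariant instead, the morphism becomes strongly equivariant and none of the data listed above change.
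\end{example}

\begin{example}[The finiteness assumption on $X'$]\label{ex:nonnoeth}
This example rests on a classical vanishing of local cohomology; see \cite{HJPS} for its role in invariant theory. Let $\SL_2$ act on the coordinate ring $A$ of $2\times3$ matrices over a field $k$ of characteristic $p$. Then $R=k[\Delta_1,\Delta_2,\Delta_3]$ is the polynomial ring in the maximal minors. Put $\fm=(\Delta_1,\Delta_2,\Delta_3)$. The ring $A/\fm A$ is Cohen--Macaulay of codimension two, so $H^3_\fm(A)=0$ by \cite[III.4.1]{PS}. Thus the \v Cech differential
$$\bigoplus_{i<j}A_{\Delta_i\Delta_j}\longrightarrow A_{\Delta_1\Delta_2\Delta_3}$$
is onto. Its kernel $E$ is flat over $A$, and $E=\fm E$.

The module $E^G$ is the kernel of the same differential over $R$. Away from $\fm$ it is flat and pulls back to $E$. It is not flat at $\fm$, because $\Tor_3^R(H^3_\fm(R),k)\ne0$. So $\Spec(A\oplus E)\to\Spec A$ is flat and $n$-inert over every point for every $n$, but it is not strongly flat. Its source is not noetherian.
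\end{example}

\end{document}
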